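# Recovering Node-Sparse Differences in Networks at the Sharp Threshold without a Control Group

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a network on $n$ nodes whose mean is the sum of a shared structure and a perturbation confined to the edges of at most $m$ nodes. Yan and Levin (2025) showed that locating these nodes requires row perturbations of norm at least of order $\sigma(n\log n)^{1/4}$. Their semidefinite program attains this order when a control network is available and every edge between a perturbed and an unperturbed node is altered. We give a polynomial-time algorithm that needs neither condition and attains the exact threshold. For one Gaussian network, the threshold on the squared signal is $2\sigma^2\sqrt n(\sqrt{\log n}+\sqrt{\log m})$, the same as when the shared structure is known. No eigenvalue or condition-number assumption is made, and the shared structure may have full rank. Given two copies, the same algorithm handles unknown heteroscedastic noise and attains the exact threshold for binary networks. We show that our coherence and spread conditions are necessary up to constant or logarithmic factors, and that without the spread condition recovery is NP-hard even at very high signal-to-noise ratio.

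## 1 Introduction

When networks are recorded on the same nodes under different conditions, one often wants to know which nodes the condition affects. Most models for multiple networks describe differences through low-rank structure (Arroyo et al., 2021; MacDonald et al., 2022). Following earlier work on graphical models (Mohan et al., 2014), Yan and Levin (2025) proposed a model for localized differences:

$$Y=M+B+W. \tag{1}$$

Here $M$ is a low-rank matrix shared with a control group, $W$ is noise of scale $\sigma$, and $B$ vanishes outside the rows and columns of a set $I$ of at most $m$ nodes.

Yan and Levin proved that recovering $I$ requires the rows of $B$ in $I$ to have norm at least of order $\sigma(n\log n)^{1/4}$. This is far below the norm $\sigma\sqrt n$ of a row of noise. Their procedure estimates $M$ from a control network, subtracts it, and solves a semidefinite program (SDP). Its guarantee requires a lower bound on $|B_{ij}|$ for every $i\in I$ and $j\notin I$. They also showed that the group Lasso and row thresholding can fail, and noted that least squares is NP-hard. Their open problems include the computational barriers to recovery, binary and count-valued networks, and the adequacy of the low-rank model.

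We briefly review other related work. Without a control group, (1) is an outlier identification problem. Outlier Pursuit (Xu et al., 2012) identifies corrupted columns exactly in the absence of noise. The noisy guarantee of Li and Haupt (2016) requires each outlier to dominate a column of noise. Cai and Li (2015) recover communities in the presence of outlier nodes without identifying those nodes. Gaucher et al. (2021) identify them in a binary network, under a condition that is met when their degrees exceed those of the other nodes.

Separation at the scale $n^{1/4}$, and thresholds of the form $\sqrt{\log n}+\sqrt{\log m}$, are known from variable selection (Ingster and Stepanova, 2014; Butucea et al., 2018, 2023). In that setting the rows are independent and the null mean is known. In (1), a perturbed node also alters the rows of unperturbed nodes, and the null mean must be learned from the contaminated matrix itself.

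We address two questions:

- Can the information-theoretic threshold be attained in polynomial time for general node-sparse perturbations?
- How much is lost if there is no control group?

Our contributions are as follows.

1. Theorem 1 gives a polynomial-time algorithm that recovers $I$ without a control group. It uses one homoscedastic network, or two networks with unknown variance profiles.
2. Section 4.1 shows that its threshold is exact, including the constant, for Gaussian and binary networks. The lower bound holds with $M$ known, so to first order nothing is lost without controls.
3. Sections 4.2 and 4.3 study how widely a node's signal must be spread. For known $M$, a new SDP attains the threshold when the signal survives the deletion of $(1+\epsilon)m$ edges. Surviving $m-1$ deletions does not ensure identifiability, and with no spread condition even identifiable instances are NP-hard.

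Several ingredients have precedents. Random deletion in proportion to a score is used for vertex cover (Pitt, 1985) and in robust estimation (Diakonikolas et al., 2019; Acharya et al., 2022). Our scores are ridge leverage scores (Alaoui and Mahoney, 2015), and the link between their in-sample and out-of-sample versions follows Cohen et al. (2015). Soltanolkotabi and Candès (2012) detect outliers by regressing each point on the others. Refinement on held-out nodes is standard in community detection (Gao et al., 2017). Ghoshdastidar et al. (2020) and Yan and Levin (2025) multiply two copies to remove unknown variances. Our main new tools are a double-counting inequality for ridge scores (Lemma 1) and a lemma that transfers a trimmed fit to held-out nodes (Lemma 4).

**Notation.** The letters $c$ and $C$ denote positive universal constants. We write $A_{RJ}$ for the submatrix with rows $R$ and columns $J$, $\mathrm{Id}$ for the identity, $\|\cdot\|$ for the Euclidean or operator norm, and $x_+=\max\{x,0\}$. Limits are taken as $n\to\infty$. All model parameters may depend on $n$, while $\epsilon\in(0,1)$ is fixed.

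## 2 Setup

Let $\Theta=M+B$ be symmetric, let $|I|\le m$ with $m\ge1$, and put $N=[n]\setminus I$. We assume $B_{NN}=0$. The other entries of $B$ may be arbitrarily large. For $S\subseteq[n]$, write $S^0=S\cap N$ and $S^1=S\cap I$.

We observe symmetric matrices $Y=\Theta+W$ and $Y'=\Theta+W'$. The case of a single network is $Y'=Y$.

**Assumption 1.** The pairs $(W_{ij},W'_{ij})$, $i\le j$, are independent. For some $\nu>0$:

1. **(Moments.)** For $i<j$, both variables are centered with variance at most $\nu$, and $\operatorname{Var}(W_{ij}W'_{ij})\le\nu^2$.
2. **(Common covariance.)** For $i<j$, $\mathbb E W_{ij}W'_{ij}=c_0$, where $c_0$ is unknown.
3. **(Boundedness.)** All entries are bounded in absolute value by $L$, where $L^2=o(\nu\sqrt n/\log n)$.

**Remark 1.** For one network, item 2 is homoscedasticity. For two independent networks it always holds, with $c_0=0$, and $\nu$ is the largest edge variance. Binary networks are therefore covered when $\nu\gg n^{-1/2}\log n$.

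Unbounded noise is covered if it agrees, with probability tending to one, with noise satisfying Assumption 1. By truncation, this includes one network with $\mathcal N(0,\sigma^2)$ noise, for which $\nu=(\sqrt2+o(1))\sigma^2$. It also includes i.i.d. noise from any fixed symmetric law with a finite moment of order greater than eight.

For a large constant $K$, define

$$\lambda=\nu\sqrt{n\log n},\qquad \theta=K(\nu n+m\lambda),\qquad b_\star^2=\nu\sqrt{2n}\,\bigl(\sqrt{\log n}+\sqrt{\log m}\bigr).$$

The *ridge score* of node $i$, with dictionary $R$ and coordinates $J$, is

$$g_i(R,J)=\min_{x\in\mathbb R^R}\bigl\{\|\Theta_{Ji}-\Theta_{JR}x\|^2+\theta\|x\|^2\bigr\}
=\Theta_{iJ}\bigl(\mathrm{Id}+\theta^{-1}\Theta_{JR}\Theta_{RJ}\bigr)^{-1}\Theta_{Ji}. \tag{2}$$

It is small when row $i$ is close to a combination of the rows in $R$ with small coefficients. The following is our only assumption on the shared structure.

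**Assumption 2.** $\max_{j\in N}g_j(N,N)\le\lambda/K$.

**Definition 1.** The *margin* after $s$ deletions is

$$b^2(s)=\min_{i\in I}\ \min_{J\subseteq N:\ |N\setminus J|\le s}g_i(N,J).$$

If $M=0$, this is the smallest squared norm of a row of $B_{IN}$ after its $s$ largest entries in magnitude are removed. For general $M$, the margin also discounts the part of a perturbation that merely makes a node resemble other unperturbed nodes.

### 2.1 Overview of the Proposed Algorithm

For $i\notin R\cup J$, the empirical score is

$$q_i(R,J)=Y_{iJ}\,Q\,Y'_{Ji},\qquad Q=\bigl(\mathrm{Id}+\theta^{-1}Y_{JR}Y_{RJ}\bigr)^{-1}.$$

For disjoint sets $V$ and $S$, let

$$\operatorname{Test}(V,S)=\Bigl\{i\in V:\ q_i(S,S)-\operatorname*{med}_{j\in V}q_j(S,S)>(\sqrt2+\epsilon/2)\lambda\Bigr\}.$$

The median removes the contribution of the unknown $c_0$. Put $\operatorname{clip}(x)=\min\{x_+,\theta\}$. The algorithms use the bounds $m$ and $\nu$ and three integer constants $k,K_1,K$.

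**Algorithm 1: $\operatorname{Filter}(A)$.** Set $S=A$. Repeat the following $u_0=\lceil\theta/(K_1\lambda)\rceil$ times, then return $S$.

1. Assign the nodes of $S$ independently to sets $O,R,J$ with probabilities $0.1,\,0.1,\,0.8$.
2. For $i\in O$, compute $w_i=\operatorname{clip}\bigl(q_i(R,J)-\operatorname{med}_{j\in O}q_j(R,J)-401\lambda\bigr)$.
3. Delete each $i\in O$ from $S$ independently with probability $w_i/\theta$.

**Algorithm 2: Support recovery.**

1. Assign the nodes independently and uniformly to folds $V_1,\dots,V_k$.
2. For $a\ne a'$, let $S_{aa'}=\operatorname{Filter}([n]\setminus(V_a\cup V_{a'}))$.
3. For each $a$, let $S_a=\bigcup_{a'\ne a}\bigl(V_{a'}\setminus\operatorname{Test}(V_{a'},S_{aa'})\bigr)$.
4. Form the set $\bigcup_a\operatorname{Test}(V_a,S_a)$.
5. Run Steps 1–4 independently $\lceil\log n\rceil$ times. Output the set $\hat I$ of nodes selected in more than half of the runs.

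Step 2 produces reference sets with little contamination. Step 3 turns them into sets with no perturbed nodes, at the cost of discarding $O(m)$ other nodes. Step 4 compares every node with such a clean set.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there are constants $k,K_1,K$ with the following property. Suppose that $Km\le n$, that Assumptions 1 and 2 hold, and that*

$$b^2(Km)\ge(1+\epsilon)\,b_\star^2 .$$

*Then Algorithm 2 satisfies $\Pr(\hat I=I)\to1$. It uses $O((m+\sqrt n)\,n^3\log n)$ arithmetic operations.*

The proof is in Appendix D.

## 3 Filtering

Perturbed nodes in a reference set do two kinds of harm. As coordinates, they inflate the scores of unperturbed nodes. As dictionary elements, they explain other perturbed nodes and so hide them. The next lemma controls both effects. Define

$$\phi(x)=\frac{\theta x}{\theta+x},\qquad \Sigma(R,J)=\sum_{i\in R^1}g_i(N,J^0),\qquad\Sigma(S)=\Sigma(S,S).$$

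The quantity $\Sigma(S)$ measures the contamination of $S$. It cannot increase when nodes are deleted.

**Lemma 1.** *For all $R,J\subseteq[n]$ and $i\in[n]$,*

$$\sum_{j\in R^0}\bigl(g_j(R,J)-g_j(R^0,J^0)\bigr)_+\le\sum_{l\in J^1}g_l(J,R), \tag{3}$$

$$g_i(R,J)\ge\frac{g_i(N,J^0)}{1+\Sigma(R,J)/\theta}. \tag{4}$$

An individual unperturbed node can have the largest score, which is why greedy selection fails. Inequality (3) says that the *total* inflation is bounded by the scores of the perturbed nodes. Deleting in proportion to the scores therefore removes only $O(m)$ nodes in expectation.

**Theorem 2.** *Let $K$ be sufficiently large in terms of $K_1$. Suppose that $Km\le n$ and that Assumptions 1 and 2 hold. Let $A$ contain each node independently with a fixed probability of at least $0.99$. With probability $1-o(1)$ over $A$ and the data, the set $S=\operatorname{Filter}(A)$ satisfies*

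$$|A\setminus S|\le K_1m\quad\text{and}\quad\Sigma(S)\le K_1^2m\lambda \tag{5}$$

*with conditional probability at least $1-C/K_1$.*

The proofs are in Appendices A and C. Theorem 2 needs no margin condition.

## 4 Recovery of the Node Support

We first specialize Theorem 1 to low-rank structure.

**Corollary 1.** *Let $M=U\Lambda U^\top$, where $U$ has $r\ge1$ orthonormal columns, and let $\mu=(n/r)\max_i\|U_{i\cdot}\|^2$. Suppose that Assumption 1 holds and that*

$$\mu r\le\frac1{4K^2}\min\Bigl\{\frac nm,\ \sqrt{n\log n}\Bigr\}. \tag{6}$$

*Suppose also that $\min_x\|B_{Ji}-U_{J\cdot}x\|^2\ge(1+\epsilon)b_\star^2$ for all $i\in I$ and all $J\subseteq N$ with $|N\setminus J|\le Km$. Then $\Pr(\hat I=I)\to1$, whatever the value of $\Lambda$.*

*Proof.* By (2), $g_j(N,N)/\theta$ is at most the $j$th diagonal entry of the projection onto the column space of $U_{N\cdot}$. Since $U_{N\cdot}^\top U_{N\cdot}\succeq(1-m\mu r/n)\mathrm{Id}$, this entry is at most $2\mu r/n$. So (6) gives Assumption 2, and it gives $Km\le n$ because $\mu r\ge1$. Finally, $M_{Ji}$ and the columns of $M_{JN}$ lie in the column space of $U_{J\cdot}$, which gives the margin condition. ∎

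**Remark 2.** Low rank is not needed. Let $M_{ij}=f(i/n,j/n)$ for a fixed symmetric Lipschitz function $f$, and let $\nu\asymp1$ and $m=o(n^{3/4})$. In (2), take $x$ uniform on the $\lceil n^{3/4}\rceil$ unperturbed nodes nearest to $j$. Then $g_j(N,N)=O(\sqrt n+\theta n^{-3/4})=o(\lambda)$, so Assumption 2 holds.

**Remark 3.** If controls are available, subtracting them reduces the problem to $M=0$ with a larger $\nu$, and Assumption 2 becomes vacuous. In either case, on the event $\hat I=I$, any estimator of $M_{NN}$ computed after deleting $\hat I$ equals its oracle version.

### 4.1 Minimax Risk for Support Recovery

**Theorem 3.** *Let $m=o(n)$ and $s=o(n)$. Consider either of the following models, with $M$ known.*

- *(G) One network with $M=0$ and $\mathcal N(0,\sigma^2)$ noise, with $\nu=\sqrt2\sigma^2$.*
- *(B) Two independent binary networks with $M_{ij}=p$, where $n^{-1/2}\log n\ll p\le1/2$, with $\nu=p(1-p)$.*

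*Then $\inf_{\hat I}\sup_B\Pr(\hat I\ne I)\to1$, where the supremum is over perturbations with $|I|=m$ and $b^2(s)\ge(1-\epsilon)b_\star^2$. In (B), it suffices to take perturbations with entries $o(p)$.*

The proof is in Appendix E. Both models satisfy Assumption 2, so Theorems 1 and 3 identify $b_\star^2$ as the exact recovery threshold. The proof also shows that a single binary network cannot achieve recovery at any constant multiple of this threshold.

### 4.2 Semidefinite Programming: Known Shared Structure

When $M$ is known, the number of deletions can be reduced from $Km$ to nearly $m$. Take $M=0$ and consider the following program over symmetric matrices $Z$ with diagonal $z$:

$$\begin{aligned}\text{maximize }\ &\textstyle\sum_iz_i\\ \text{subject to }\ &Z\succeq zz^\top,\qquad Z_{ij}\ge(z_i+z_j-1)_+\quad(i\ne j),\\ &\textstyle\sum_{j\ne i}(Y_{ij}^2-\sigma^2)Z_{ij}\le(\sqrt2+\epsilon/2)\lambda z_i\quad(i\in[n]).\end{aligned}\tag{7}$$

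It relaxes the search for the largest principal submatrix in which no row has excess energy.

**Theorem 4.** *In model (G), suppose that $m=o(n)$ and $b^2(\lceil(1+\epsilon)m\rceil)\ge(1+\epsilon)b_\star^2$. With probability tending to one, every solution of (7) has $z=\mathbf 1_N$.*

The proof is in Appendix F.

### 4.3 Identifiability and Computational Barriers

**Proposition 1.** *In (a)–(c), one network is observed with $\mathcal N(0,1)$ noise, and $2m\le n$.*

- *(a) With $M=0$, the same $\Theta$ can have two disjoint node supports of size $m$, each with arbitrarily large margin $b^2(m-1)$.*
- *(b) For $s<n-m$, the same $\Theta$ can arise from $M=0$, $|I|=m$ and arbitrarily large $b^2(s)$, and also from $I=\emptyset$ and a rank-two $M$ with $\mu r=n/m$.*
- *(c) Fix $A>0$, and let $a_n\to\infty$ and $s\le n/2$. For every test between $\{M=0,\ |I|=1,\ b^2(s)\ge A\lambda\}$ and $\{I=\emptyset,\ r=1,\ \mu\le a_n\sqrt n\log^{3/2}n\}$, the two worst-case error probabilities sum to at least $1-o(1)$.*
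- *(d) Fix $\delta>0$. Consider instances with $M=0$, random-sign noise, known $|I|=m\le n^\delta$ and $b^2(0)\ge n^2$, on which least squares recovers $I$ with probability one. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm recovers $I$ with probability at least $2/3$ on all such instances.*

The proof is in Appendix G. By (a), the number of deletions is optimal to first order in Theorem 4, and up to a constant in Theorem 1. By (b) and (c), the two bounds in (6) are necessary up to a constant and up to a factor $a_n\log n$, respectively.

**Remark 4.** Yan and Levin ensure identifiability by requiring $m+1$ nonzero entries in each perturbed row. The example in (a) meets this requirement after arbitrarily small entries are added, and the two supports remain nearly indistinguishable. Their guarantee for least squares therefore needs an additional quantitative condition, such as a lower bound on $b^2(m)$.

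## 5 Discussion

We have shown that node-sparse differences can be located in polynomial time at the exact threshold, with no control group. Several limitations remain.

**Node-sparse structure.** We proved that the constant in $b_\star^2$ is optimal only for Gaussian and binary networks. For other noise laws a nonquadratic score may do better. We do not know whether $Km$ can be replaced by $(1+\epsilon)m$ when $M$ is unknown. Theorem 1 requires $m\le n/K$, whereas Yan and Levin allow $m<n/3$ under their entrywise condition.

**Shared structure and tuning.** A logarithmic gap separates (6) from Proposition 1(c). The algorithm needs upper bounds on $m$ and $\nu$, and loose bounds raise its threshold. Our constants were chosen for ease of proof, and we have not evaluated the method numerically.

# Appendix

In Appendices A–D we rescale so that $\nu=1$, assume without loss of generality that $L\ge1$, and take $n$ large. We write

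$$\rho=\lambda/K,\qquad \ell=\rho/\theta\le\min\Bigl\{\frac1{K^2m},\sqrt{\frac{\log n}n}\Bigr\},\qquad t_0=\frac{\log n}{\lambda}=\sqrt{\frac{\log n}n}.$$

## A Proof of Lemma 1 and Properties of Ridge Scores

By (2), $g_i(R,J)$ is nonincreasing in $R$ and nondecreasing in $J$. We also have

$$g_i(R\cup\{i\},J)=\phi(g_i(R,J))\quad(i\notin R),\qquad\sum_{i\in R}g_i(R,J)=\sum_{j\in J}g_j(J,R). \tag{8}$$

The first identity is the Sherman–Morrison formula. In the second, both sides equal $\sum_l\phi(s_l^2)$, where the $s_l$ are the singular values of $\Theta_{RJ}$. In particular, $g_i(R,J)\le\theta$ for $i\in R$.

*Proof of Lemma 1.* Both $g_j(R,J)$ and $g_j(R^0,J^0)$ are at most $g_j(R^0,J)$. So the left side of (3) is at most

$$\sum_{j\in R^0}\bigl(g_j(R^0,J)-g_j(R^0,J^0)\bigr)=\sum_{l\in J}g_l(J,R^0)-\sum_{l\in J^0}g_l(J^0,R^0)\le\sum_{l\in J^1}g_l(J,R),$$

by (8) and monotonicity.

For (4), let $P=\mathrm{Id}+\theta^{-1}\Theta_{J^0N}\Theta_{NJ^0}$. Since $yy^\top\preceq(y^\top P^{-1}y)P$ for every $y$,

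$$P+\theta^{-1}\Theta_{J^0R^1}\Theta_{R^1J^0}\preceq(1+\Sigma(R,J)/\theta)\,P.$$

Invert this inequality and use $g_i(R,J)\ge g_i(N\cup R^1,J^0)$. ∎

We next control the effect of deleting unperturbed nodes. Let $M_0=\Theta_{NN}$, $G=M_0^2+\theta\,\mathrm{Id}$ and $v_j=G^{-1/2}\Theta_{Nj}$. Then $\sum_{j\in N}v_jv_j^\top\preceq\mathrm{Id}$ and $\|v_j\|^2=g_j(N,N)/\theta\le\ell$.

For $D\subseteq N$, put $\omega(D)=\|\sum_{j\in D}v_jv_j^\top\|$. This function is monotone and subadditive, and

$$\omega(D)\le\ell|D|,\qquad\|(M_0x)_D\|^2\le\omega(D)\,x^\top Gx. \tag{9}$$

Suppose that $D$ contains each node of a fixed subset of $N$ independently with probability $p$. The matrix Chernoff bound (Tropp, 2012, Theorem 1.1) gives

$$\Pr(\omega(D)>p+\delta)\le n\exp(-\delta^2/(3\ell)),\qquad0<\delta\le1. \tag{10}$$

**Lemma 2.** *Let $i\in[n]$ and $D,J\subseteq N$.*

*(a) If $\omega(D)<1$, then $g_i(N\setminus D,J)\le g_i(N,J)/(1-\omega(D))$.*

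*(b) Let $J\subseteq J^+\subseteq N$ and $\omega(N\setminus J)\le1/2$. Let $y$ be the residual vector at the minimizer defining $g_i(N,J^+)$. Then $g_i(N,J)\ge g_i(N,J^+)-2\|y_{J^+\setminus J}\|^2$.*

*Proof.* By (9), $\Theta_{N,N\setminus D}\Theta_{N\setminus D,N}+\theta\,\mathrm{Id}\succeq(1-\omega(D))G$. Taking the $J\times J$ blocks and inverting proves (a).

For (b), shift the minimizer by a vector $h$. The objective on $J^+$ becomes $g_i(N,J^+)+\|(M_0h)_{J^+}\|^2+\theta\|h\|^2$. Dropping the coordinates $J^+\setminus J$ lowers it by at most $2\|y_{J^+\setminus J}\|^2+2\|(M_0h)_{J^+\setminus J}\|^2$. The terms involving $h$ sum to at least $h^\top Gh-2\|(M_0h)_{N\setminus J}\|^2$, which is nonnegative by (9). ∎

## B Concentration of the Empirical Scores

We use two published inequalities.

- A symmetric matrix with independent centered entries, of variance at most one and bounded by $L$, has norm greater than $4\sqrt n+x$ with probability at most $ne^{-cx^2/L^2}$ (Bandeira and van Handel, 2016). The diagonal of $W$ contributes at most $L$, so $\Pr(\|W\|\le5\sqrt n)\to1$.
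- A convex 1-Lipschitz function $f$ of independent variables in $[-L,L]$ satisfies $\Pr(f>\operatorname{med}f+x)\le2e^{-x^2/(16L^2)}$ (Talagrand, 1996). Hence $\mathbb E\exp\{(f-\operatorname{med}f)_+^2/(32L^2)\}\le3$.

For $i\notin R\cup J$, put $\tau_i=q_i(R,J)-c_0\operatorname{tr}Q$ and $g_i=g_i(R,J)$. Because the algorithms subtract a median, we may replace $q_i$ by $\tau_i$ in them.

**Lemma 3.** *Condition on all entries outside row and column $i$.*

*(a) There is a variable $e_i\ge0$, depending only on $Y_{RJ}$ and $(W_{iJ},W'_{iJ})$, with $\mathbb E\exp(t_0e_i)\le1+1/n$. Whenever $\|W_{RJ}\|\le5\sqrt n$,*

$$g_i/2-200\lambda-e_i\le\tau_i\le2g_i+200\lambda+e_i. \tag{11}$$

*(b) Fix $\eta\in(0,1/10)$ and let $K$ be large in terms of $\eta$. Suppose that $R=J=S$ and $\|W_{SS}\|\le5\sqrt n$. Uniformly in $0\le x\le2\lambda$, each of the inequalities*

$$(1-2\eta)g_i-x-2\eta\lambda\le\tau_i,\qquad\tau_i\le2g_i+x+2\eta\lambda$$

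*fails with probability at most $\exp\{-(1-o(1))x^2/(2n)\}+8n^{-2}$.*

*Proof.* **Step 1: The conditional mean.** Let $Q^\star$ be the inverse matrix in (2), and suppose $\|W_{RJ}\|\le5\sqrt n$. Replacing $\Theta_{JR}$ by $Y_{JR}$ changes $(\|y-\Theta_{JR}x\|^2+\theta\|x\|^2)^{1/2}$ by at most $5\sqrt n\|x\|\le5K^{-1/2}\sqrt\theta\|x\|$. Minimizing over $x$ gives

$$(1+5K^{-1/2})^{-2}Q^\star\preceq Q\preceq(1+5K^{-1/2})^2Q^\star. \tag{12}$$

Write $\tau_i=\hat g+X_1+X_2+X_3$, where $\hat g=\Theta_{iJ}Q\Theta_{Ji}$ and

$$X_1=\Theta_{iJ}Q(W+W')_{Ji},\qquad X_2=\sum_jQ_{jj}(W_{ij}W'_{ij}-c_0),\qquad X_3=\sum_{j\ne l}Q_{jl}W_{ij}W'_{il}.$$

**Step 2: Moment generating functions.** Let $|t|=O(t_0)$, so that $|t|L^2=o(1/\sqrt{\log n})$. We claim that for any $0\preceq Q\preceq\mathrm{Id}$,

$$\mathbb Ee^{tX_1}\le e^{2t^2L^2\hat g},\qquad\mathbb Ee^{tX_2}\le e^{(1+o(1))t^2n/2},\qquad\mathbb Ee^{tX_3}\le3e^{64t^2\|\mathrm{Id}-Q\|_F^2}. \tag{13}$$

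The first bound follows from Hoeffding's lemma and $Q^2\preceq Q$. The second follows by Taylor expansion, since the summands are centered, have variance at most one, and are bounded by $2L^2$.

For the third, we decouple as in Rudelson and Vershynin (2013). The variable $X_3$ is the average of $4\sum_{j\in D}W_{ij}z_j$ over all $D\subseteq J$, where $z=Q_{D,J\setminus D}W'_{J\setminus D,i}$. By Jensen's inequality it suffices to treat a fixed $D$. For every real $u$,

$$\log\mathbb Ee^{uW_{ij}}\le u^2+2L^2\bigl(|u|-1/(2L)\bigr)_+^2.$$

This follows from Taylor expansion if $|u|\le1/L$, and from Hoeffding's lemma otherwise. Conditionally on $z$, the log moment generating function is therefore at most $16t^2\|z\|^2+32t^2L^2h^2$, where $h$ is the distance from $z$ to the cube $[-a,a]^D$ and $a=1/(8|t|L)$.

Both $\|z\|$ and $h$ are convex 1-Lipschitz functions of $W'_{J\setminus D,i}$. The median of $\|z\|$ is at most $\sqrt2\|\mathrm{Id}-Q\|_F$. The median of $h$ is zero by Hoeffding's inequality, because $a\gg L\sqrt{\log n}$. With $h'=(\|z\|-\operatorname{med}\|z\|)_+$, the exponent is at most

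$$64t^2\|\mathrm{Id}-Q\|_F^2+32t^2h'^2+32t^2L^2h^2.$$

Since $t^2L^4\to0$, Cauchy–Schwarz and Talagrand's inequality complete the proof of (13).

**Step 3: Part (a).** Hölder's inequality, (13) and $\|\mathrm{Id}-Q\|_F^2\le n$ give $\mathbb Ee^{\pm t_0(\tau_i-\hat g)}\le2n^{195}e^{t_0\hat g/4}$. Set

$$e_i=(|\tau_i-\hat g|-\hat g/4-200\lambda)_+ .$$

Then $\mathbb E\exp(t_0e_i)\le1+4n^{-5}$. For large $K$, (12) gives $2g_i/3\le\hat g\le3g_i/2$, and (11) follows.

**Step 4: Part (b).** By monotonicity and (8), $\sum_{j\in S^0}g_j(S^0,S^0)\le\sum_{j\in N}g_j(N,S^0)\le n\rho$. Together with (3), this gives

$$\operatorname{tr}(\mathrm{Id}-Q^\star)=\theta^{-1}\sum_{j\in S}g_j(S,S)\le2m+n\ell .$$

By (12), $\|\mathrm{Id}-Q\|_F^2\le\operatorname{tr}(\mathrm{Id}-Q)\le Cn/\sqrt K$. Taking $t=\pm3t_0/\eta$ in (13), we obtain for large $K$

$$\Pr(|X_1|>\eta\hat g+\eta\lambda)\le2n^{-3},\qquad\Pr(|X_3|>\eta\lambda)\le6n^{-2}.$$

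Taking $t=\pm x/n$ bounds each tail of $X_2$. Finally, $|\hat g-g_i|\le\eta g_i$ by (12). ∎

## C Proof of Theorem 2

With probability $1-o(1)$ we have $|A|\ge0.9n$, $\omega(N\setminus A)\le0.02$ and $\|W\|\le5\sqrt n$. Call $S\subseteq A$ *admissible* if $|A\setminus S|\le K_1m$. By (9), an admissible set has $\omega(N\setminus S)\le0.03$.

Let $\mathbb E_S$ denote expectation over the split of $S$ into $O,R,J$, with the data fixed. Writing $g_i=g_i(R,J)$, define

$$\Gamma(S)=\mathbb E_S\sum_{i\in O^1}\phi(g_i),\qquad\mathcal E(S)=\mathbb E_S\sum_{i\in O}e_i,$$

$$\Delta(S)=\mathbb E_S\sum_{i\in O}w_i,\qquad\Delta_1(S)=\mathbb E_S\sum_{i\in O^1}w_i.$$

Call a split *good* if $|O|\ge n/20$, $\omega(N\setminus R)\le0.95$ and $\omega(N\setminus J)\le1/2$. By (10) and the scalar Chernoff bound, a split of an admissible set fails to be good with probability at most $\pi_n=3n\exp(-c\sqrt{n/\log n})$. Note that $n\theta\pi_n\to0$.

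**Step 1: A uniform bound on the noise.** Given the split and $Y_{RJ}$, the variables $(e_i)_{i\in O}$ are independent, because $O,R,J$ are disjoint. Jensen's inequality and Lemma 3(a) give $\mathbb E\exp(t_0\mathcal E(S))\le(1+1/n)^n\le3$ for each fixed $S$. There are at most $(n+1)^{K_1m}$ admissible sets. So with probability $1-o(1)$,

$$\mathcal E(S)\le3K_1m\lambda\quad\text{for every admissible }S. \tag{14}$$

From now on, fix $A$ and data for which all of these events hold, and let $S$ be admissible.

**Step 2: Double counting.** A node is equally likely to be assigned to $O$ and to $R$. By (8), for any function $F$,

$$\mathbb E_S[\mathbf 1_{i\in O}F(\phi(g_i))]=\mathbb E_S[\mathbf 1_{i\in R}F(g_i)]. \tag{15}$$

In particular, $\Gamma(S)=\mathbb E_S\sum_{i\in R^1}g_i$.

Generate the split of $S\setminus\{i\}$ from uniform variables $U_j$ by setting $R=\{j:U_j\le0.1\}$ and $J=\{j:U_j>0.2\}$. Generate $(\tilde R,\tilde J)$ in the same way from $1-U_j$. Then $R\subseteq\tilde J$ and $\tilde R\subseteq J$, so $g_i(\tilde J\cup\{i\},\tilde R)\le g_i(R\cup\{i\},J)$. Therefore

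$$\mathbb E_S\sum_{i\in J^1}g_i(J,R)\le8\Gamma(S). \tag{16}$$

Let $f_i=\operatorname{clip}(2g_i-\lambda)$, which is at most $(4\phi(g_i)-\lambda)_+$. On a good split, Lemma 2(a) gives $g_j(R^0,J^0)\le20\rho\le\lambda/4$ for $j\in N$. Combining (15), (3) and (16),

$$\mathbb E_S\sum_{i\in O}f_i\le4\Gamma(S)+4\,\mathbb E_S\sum_{j\in R^0}(g_j-\lambda/4)_+\le36\Gamma(S)+\lambda. \tag{17}$$

The last $\lambda$ accounts for splits that are not good.

**Step 3: The deletion rates.** Let $\zeta=\operatorname{med}_{j\in O}\tau_j$. At least half of the $\tau_j$ lie on each side of $\zeta$, and clip is monotone and subadditive. So (11) gives

$$(-\zeta-200\lambda)_+\le\frac2{|O|}\sum_{j\in O}e_j,\qquad\operatorname{clip}(\zeta-201\lambda)\le\frac2{|O|}\sum_{j\in O}(f_j+e_j).$$

Since $w_i=\operatorname{clip}(\tau_i-\zeta-401\lambda)$, (11) also gives

$$w_i\le f_i+e_i+(-\zeta-200\lambda)_+,$$

$$\tfrac12\phi(g_i)\le\operatorname{clip}(g_i/2)\le w_i+\operatorname{clip}(\zeta-201\lambda)+802\lambda+e_i.$$

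Sum the first inequality over $O$. Sum the second over $O^1$, using $2m/|O|\le40/K\le1/144$ on good splits. With (14) and (17), we obtain

$$\Delta(S)\le36\Gamma(S)+CK_1m\lambda,\qquad\Gamma(S)\le4\Delta_1(S)+CK_1m\lambda. \tag{18}$$

**Step 4: $\Gamma$ controls the contamination.** Apply Lemma 2(b) with $J^+=S^0$. Each coordinate is dropped with probability $0.2$, so

$$\mathbb E_S\,g_i(N,J^0)\ge(0.6-\pi_n)\,g_i(N,S^0).$$

The sets $R^1$ and $J^0$ are independent, so $\mathbb E_S\Sigma(R,J)\ge\Sigma(S)/20$. Summing (4) over $R^1$ gives $\sum_{i\in R^1}g_i\ge\phi(\Sigma(R,J))$. Since $0\le\Sigma(R,J)\le\Sigma(S)$ and $\phi$ is concave with $\phi(0)=0$,

$$\Gamma(S)\ge\phi(\Sigma(S))/20. \tag{19}$$

**Step 5: Summing over the rounds.** Let $S_u$ be the set after $u$ rounds, and let $\chi_u$ be the indicator that it is admissible. At most $m$ perturbed nodes are ever deleted, so

$$\sum_{u<u_0}\mathbb E[\chi_u\Delta_1(S_u)]\le m\theta.$$

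Since $\theta\le u_0K_1\lambda\le2\theta$, (18) gives

$$\sum_{u<u_0}\mathbb E[\chi_u\Gamma(S_u)]\le Cm\theta,\qquad\sum_{u<u_0}\mathbb E[\chi_u\Delta(S_u)]\le Cm\theta.$$

By the second bound, the rounds that start from admissible sets delete at most $Cm$ nodes in expectation. If $\chi_{u_0}=0$, these rounds have deleted more than $K_1m$ nodes. Hence $\Pr(\chi_{u_0}=0)\le C/K_1$.

Both $\chi_u$ and $\Sigma(S_u)$ are nonincreasing in $u$. So the first bound and (19) give $\mathbb E[\chi_{u_0}\phi(\Sigma(S_{u_0}))]\le CK_1m\lambda$. For $K\ge K_1^2$ we have $\phi(K_1^2m\lambda)\ge K_1^2m\lambda/2$. Markov's inequality now proves (5). ∎

## D Proof of Theorem 1

The filter never sees the nodes that will be tested against its output. We first show that a fit on the other nodes extends to them.

For $T\subseteq I$, $X\in\mathbb R^{T\times N}$ and $j\in N$, let $\operatorname{res}_j(X)=\Theta_{Tj}-X\Theta_{Nj}$. Given $E>0$ and $1\le h\le Km$, define the truncated loss

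$$F_D(X)=\sum_{j\in D}\min\{\|\operatorname{res}_j(X)\|^2,\ E/h\}.$$

**Lemma 4.** *Fix $T,E,h$. Let $D$ contain each node of $N$ independently with probability $p\le0.01$. Outside an event of probability at most $e^{-ph/3}$, the following holds. If $\omega(D)\le2p$, then for every $X$,*

$$F_{N\setminus D}(X)+\theta\|X\|_F^2\le E\quad\Longrightarrow\quad F_D(X)\le112pE.$$

*Proof.* Call $(D,X)$ *feasible* if $\omega(D)\le2p$ and the left inequality holds. If no pair is feasible, there is nothing to prove. Otherwise fix one deterministic feasible pair $(D_0,X_0)$.

Let $(D,X)$ be any feasible pair, and put $H=X-X_0$. At most $h$ terms are truncated in each of $F_{N\setminus D}(X)$ and $F_{N\setminus D_0}(X_0)$. Let $D'$ consist of their indices together with $D\cup D_0$. Then $\omega(D')\le4p+2h\ell\le1/2$, and

$$\sum_{j\in N\setminus D'}\|H\Theta_{Nj}\|^2+\theta\|H\|_F^2\le4E.$$

Applying (9) to each row of $H$ gives $\operatorname{tr}(HGH^\top)\le8E$. Since $\min\{\|x+y\|^2,a\}\le2\min\{\|x\|^2,a\}+2\|y\|^2$, another use of (9) gives

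$$F_{N\setminus D}(X_0)\le18E,\qquad F_D(X)\le2F_D(X_0)+32pE. \tag{20}$$

Put $\bar F=\max\{F_N(X_0),E\}$. For random $D$, the variable $F_D(X_0)$ is a sum of independent terms in $[0,E/h]$, with mean at most $p\bar F$. By Chernoff's bound, $F_D(X_0)\le2p\bar F$ outside an event of probability $e^{-ph/3}$.

If this bound holds and $(D,X)$ is feasible, then $\bar F\le18E+2p\bar F$, so $\bar F\le20E$. By (20), $F_D(X)\le80pE+32pE$. ∎

We now prove Theorem 1. Set

$$\eta=\epsilon/100,\qquad k=\lceil224/\eta\rceil,\qquad p=2/k,\qquad\beta=b_\star^2+\epsilon\lambda.$$

Then $112p\le\eta$, $\beta\le4\lambda$ and $b^2(Km)\ge\beta$. Choose $K_1$ large in terms of $k$, put $K_2=2kK_1^2$, and choose $K$ large in terms of $K_2$. Steps 1–4 below concern a single run of the algorithm.

**Step 1: The folds and the filters.** For each $a\ne a'$, let $D=N\cap(V_a\cup V_{a'})$. Apply Lemma 4 in two ways:

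- for every $T\subseteq I$, with $E=2K_1^2m\lambda$ and $h=2K_1m$;
- for every singleton $T\subseteq I$, with $E=\beta$ and $h=Km$.

Require also that $\omega(D)\le2p$ for all pairs of folds, and that each fold has at least $n/(2k)$ nodes. These requirements do not involve the data. They fail with probability at most

$$k^2\bigl(2^me^{-2pK_1m/3}+me^{-pKm/3}\bigr)+o(1)\le1/10.$$

Assume that they hold and that every $S_{aa'}$ satisfies (5).

**Step 2: Scores of the held-out nodes.** We claim that

$$g_i(N,J)\ge(1-2\eta)\beta\quad\text{if } i\in I,\ J\subseteq N\setminus D,\ |(N\setminus D)\setminus J|\le K_2m. \tag{21}$$

Suppose not, and let $x$ be the minimizer. With $E=\beta$ and $h=Km$,

$$F_{N\setminus D}(x)+\theta\|x\|^2<(1-2\eta+K_2/K)\beta\le(1-\eta)\beta.$$

Lemma 4 then gives $F_N(x)+\theta\|x\|^2<\beta$. Fewer than $Km$ terms of this sum are truncated. Deleting their indices shows that $b^2(Km)<\beta$, a contradiction.

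Now let $S=S_{aa'}$. By (4), (5) and (21),

$$g_i(S,S)\ge\frac{(1-2\eta)\beta}{1+K_1^2/K}\ge(1-3\eta)\beta\quad\text{for every }i\in I. \tag{22}$$

For the unperturbed nodes, take $T=S^1$, and let the rows of $X$ be the minimizers defining $g_i(N,S^0)$, $i\in T$. Then

$$\sum_{l\in S^0}\|\operatorname{res}_l(X)\|^2+\theta\|X\|_F^2=\Sigma(S)\le K_1^2m\lambda\le\theta. \tag{23}$$

Use $E=2K_1^2m\lambda$ and $h=2K_1m$. The filter deleted at most $K_1m$ nodes, and each adds at most $E/h=K_1\lambda$ to $F_{N\setminus D}(X)$. So Lemma 4 applies and gives $F_D(X)\le\eta E$. Hence all but $2K_1^2m$ nodes $j\in D$ satisfy $\|\operatorname{res}_j(X)\|^2\le\eta\lambda$.

Fix such a node $j$. Since $\omega(N\setminus S)\le1/2$, Lemma 2(a) provides $x\in\mathbb R^{S^0}$ for which $v=\Theta_{Nj}-\Theta_{NS^0}x$ satisfies $\|v\|^2+\theta\|x\|^2\le2\rho$. On the coordinates in $T$,

$$\Theta_{Tj}-\Theta_{TS^0}x=\operatorname{res}_j(X)+Xv-\sum_{l\in S^0}x_l\operatorname{res}_l(X).$$

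By (23), this vector has norm at most $\sqrt{\eta\lambda}+\|v\|+\sqrt\theta\|x\|\le\sqrt{\eta\lambda}+2\sqrt\rho$. Using $x$ in (2) gives

$$g_j(S,S)\le2\eta\lambda+10\rho\le3\eta\lambda. \tag{24}$$

**Step 3: The tests.** Apply Lemma 3(b) to the at most $k^2$ calls of $\operatorname{Test}(V,S)$. In each call, $S$ is computed without the rows in $V$, so we may condition on it. Take $x$ equal to $(\sqrt2+\eta)\lambda$, $\sqrt{2n\log m}+\eta\lambda$ and $\eta\lambda$ in turn. Use union bounds in the first two cases and Markov's inequality in the third. With probability $1-o(1)$, in every call:

- each $j\in V^0$ has $\tau_j\le2g_j+(\sqrt2+3\eta)\lambda$;
- each $i\in V^1$ has $\tau_i\ge(1-2\eta)g_i-\sqrt{2n\log m}-3\eta\lambda$;
- all but $n/(10k)$ nodes of $V$ have $-3\eta\lambda\le\tau_i\le2g_i+3\eta\lambda$.

Call a test *separated* if $g_i\ge(1-3\eta)\beta$ on $V^1$ and $g_j\le3\eta\lambda$ for all but $2K_1^2m$ nodes of $V^0$. Since $(2K_1^2+1)m+n/(10k)<|V|/2$, the median $\zeta$ of the $\tau_i$ in a separated test lies in $[-3\eta\lambda,9\eta\lambda]$. Consequently,

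$$\tau_i-\zeta\ge(\sqrt2+\epsilon-32\eta)\lambda\quad(i\in V^1),$$

$$\tau_j-\zeta\le(\sqrt2+12\eta)\lambda\quad(j\in V^0,\ g_j\le3\eta\lambda).$$

A separated test therefore selects all of $V^1$, and no node $j\in V^0$ with $g_j\le3\eta\lambda$.

**Step 4: Exact recovery in one run.** By (22) and (24), the tests in Step 3 of Algorithm 2 are separated. So $S_a\subseteq N$ and $|(N\setminus V_a)\setminus S_a|\le K_2m$.

For $i\in I$ and any $a'\ne a$, (21) gives

$$g_i(S_a,S_a)\ge g_i(N,S_a\setminus V_{a'})\ge(1-2\eta)\beta.$$

Also $\omega(N\setminus S_a)\le2p+K_2m\ell\le1/2$. By Lemma 2(a), $g_j(S_a,S_a)\le2\rho\le3\eta\lambda$ for every $j\in N$. Hence $\operatorname{Test}(V_a,S_a)=V_a\cap I$ for all $a$, and the run returns $I$.

**Step 5: The majority vote.** Let $\mathcal B$ be the union of the exceptional events of probability $o(1)$ in Theorem 2 and in Step 3. Given the data, a run fails with probability at most

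$$1/10+Ck^2/K_1+\Pr(\mathcal B\mid Y,Y').$$

By Markov's inequality, this is at most $1/3$ with probability $1-o(1)$. The runs are independent given the data, so with probability $1-o(1)$ more than half of them return $I$.

Each filter has $O(m+\sqrt n)$ rounds, and each round or test costs $O(n^3)$ operations. This gives the stated running time. ∎

## E Proof of Theorem 3

**Step 1: A prior.** Let $n'=2m+\lceil n/\log n\rceil$, $d=n-n'$ and $n\alpha^2=(1-\epsilon/2)b_\star^2$. Choose $I$ uniformly among the subsets of $[n']$ of size $m$. For $i\in I$ and $j>n'$, set $B_{ij}=B_{ji}=\alpha\varepsilon_{ij}$ with independent random signs. Set all other entries to zero. In (B), $\alpha=o(p)$.

With probability $1-o(1)$, every row of signs has sum $O(\sqrt{n\log n})$. After any $s$ deletions the sum is still $o(n)$, so the row has squared distance $(1-o(1))n\alpha^2$ from the constant vectors. Thus the margin condition holds with prior probability $1-o(1)$, and it suffices to show that the Bayes rule fails.

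**Step 2: Likelihood ratios.** After averaging over the sign, the likelihood ratio $\mathcal L$ of one perturbed pair of nodes is

$$e^{-\alpha^2/(2\sigma^2)}\cosh(\alpha y/\sigma^2)\ \text{ in (G)},\qquad1+\alpha^2(y-p)(y'-p)/\nu^2\ \text{ in (B)}.$$

Under the null law, $\chi=\mathbb E_0(\mathcal L-1)^2\sim\alpha^4/\nu^2$ in both cases. For each fixed real $u$, Taylor expansion gives

$$\mathbb E_0\mathcal L^u=1+\bigl(u(u-1)/2+o(1)\bigr)\chi.$$

The remainder is controlled in (G) by $|\log\mathcal L|\le\alpha^2(1+y^2/\sigma^2)/(2\sigma^2)$, and in (B) by $|\mathcal L-1|\le\alpha^2/\nu^2\to0$.

For $i\le n'$, let $Z_i$ be the sum of $\log\mathcal L$ over the $d$ pairs $(i,j)$ with $j>n'$. These variables are independent given $I$, and the Bayes rule selects the $m$ largest. Put $v=d\chi$, so that

$$\sqrt v\sim(1-\epsilon/2)\bigl(\sqrt{2\log n}+\sqrt{2\log m}\bigr).$$

The function $v^{-1}\log\mathbb Ee^{uZ_i}$ tends to $u(u-1)/2$ for $i\notin I$, and to $u(u+1)/2$ for $i\in I$. By the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6), for fixed $x,y>0$,

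$$\Pr\bigl(Z_j>v(x-\tfrac12)\bigr)=e^{-(x^2/2+o(1))v}\quad(j\notin I),$$

$$\Pr\bigl(Z_i<v(\tfrac12-y)\bigr)=e^{-(y^2/2+o(1))v}\quad(i\in I).$$

For $y<0$, the second probability tends to one.

**Step 3: Comparing extremes.** Pass to a subsequence along which $\sqrt{2\log n/v}\to x_0$ and $\sqrt{2\log m/v}\to y_0$. Then $x_0+y_0>1$. Choose $0<x<x_0$ and $y<y_0$ with $y\ne0$ and $x+y>1$.

Since $n'-m=n^{1-o(1)}$, with probability tending to one there are $j\in[n']\setminus I$ and $i\in I$ such that

$$Z_j>v(x-\tfrac12)>v(\tfrac12-y)>Z_i .$$

On this event the Bayes rule fails. ∎

For a single binary network, averaging over the signs leaves independent Bernoulli$(p)$ edges for any $\alpha\le p$. The data are then independent of $I$, which proves the claim following Theorem 3.

## F Proof of Theorem 4

Take $\sigma=1$, $\eta=\epsilon/100$ and $s=\lceil(1+\epsilon)m\rceil$. Let $b_i^2$ be the squared norm of $B_{iN}$ after its $s$ largest entries in magnitude are removed.

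**Step 1: Noise bounds.** Put $\xi_{ii}=0$. For $i\ne j$, put

$$\xi_{ij}=\begin{cases}W_{ij}^2-1+2B_{ij}W_{ij},&|B_{ij}|\le1/\eta,\\(1-1/\eta)(W_{ij}^2-1),&|B_{ij}|>1/\eta.\end{cases}$$

Since $2BW\ge-\eta B^2-W^2/\eta$, in both cases

$$Y_{ij}^2-1\ge(1-2\eta)B_{ij}^2+\xi_{ij}. \tag{25}$$

The variables $\xi_{ij}$, $i<j$, are independent, centered and uniformly subexponential. Their variances are at most $2+C_\eta\min\{B_{ij}^2,1\}$, where $C_\eta$ depends only on $\eta$. For $i\in I$, the sum $\sum_{j\in N}\xi_{ij}$ therefore has variance at most $2n+C_\eta(s+b_i^2)$.

Apply Bernstein's inequality with failure probability $1/(m\log n)$ per row. Since $s=o(n)$, with probability $1-o(1)$,

$$\sum_{j\in N}\xi_{ij}\ge-2\sqrt{n\log m}-\eta b_i^2-o(\lambda)\quad\text{for all }i\in I. \tag{26}$$

Bernstein's inequality also shows that $uu^\top$, with $u=\mathbf 1_N$, is feasible with probability $1-o(1)$. Finally, a matrix with independent centered entries and bounded fourth moments has expected norm $O(\sqrt n)$ (Latała, 2005). Applying this to the upper triangle gives $\|\xi\|=o(\lambda)$ with probability $1-o(1)$. We work on these three events.

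**Step 2: A deterministic argument.** Let $Z$ be optimal and put $a=\sum_{i\in I}z_i$. The semidefinite constraint gives $0\le z_i\le1$, and optimality gives $\sum_{j\in N}(1-z_j)\le a$. It suffices to show that $a=0$.

Suppose that $a>0$. Let $T=\{i\in I:z_i\ge a/s\}$ and $a_T=\sum_{i\in T}z_i$. Then $a_T\ge a(1-m/s)\ge\epsilon a/2$.

For $i\in T$, the numbers $f_j=\min\{1,(1-z_j)/z_i\}$, $j\in N$, lie in $[0,1]$ and sum to at most $s$. Moreover, $Z_{ij}\ge z_i(1-f_j)$. Hence

$$\sum_{j\in N}B_{ij}^2Z_{ij}\ge z_ib_i^2\qquad(i\in T). \tag{27}$$

The matrix $P=Z-zz^\top+(z-u)(z-u)^\top$ is positive semidefinite and has trace at most $2a$. For $i\in I$, we have $P_{ii}=z_i$ and $Z_{ij}=z_iu_j+P_{ij}$. By Cauchy–Schwarz,

$$\Bigl|\sum_{i\in T}\sum_j\xi_{ij}P_{ij}\Bigr|\le\|\xi\|\sqrt{2a\,a_T}=o(\lambda)\,a_T. \tag{28}$$

Sum the last constraint of (7) over $i\in T$, and use $Z_{ij}\ge0$ together with (25)–(28). Since $b_i^2\ge b_\star^2+\epsilon\lambda$, dividing by $a_T$ gives

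$$(\sqrt2+\epsilon/2)\lambda\ge(1-3\eta)(b_\star^2+\epsilon\lambda)-2\sqrt{n\log m}-o(\lambda)\ge(\sqrt2+\epsilon-12\eta-o(1))\lambda .$$

This is a contradiction. ∎

## G Proof of Proposition 1

**(a)** Let $I$ and $I'$ be disjoint sets of size $m$, and let $\Theta=\alpha(\mathbf 1_I\mathbf 1_{I'}^\top+\mathbf 1_{I'}\mathbf 1_I^\top)$. Each of the two sets is a node support, with $b^2(m-1)=\alpha^2$.

**(b)** Let $\Theta=\alpha(\mathbf 1_I\mathbf 1_N^\top+\mathbf 1_N\mathbf 1_I^\top)$. As a perturbation, it has $b^2(s)=\alpha^2(n-m-s)$. As a shared structure, it has rank two and $\max_i\|U_{i\cdot}\|^2=1/m$.

**(c)** Let $\alpha^2=3A\lambda/n$, and define $\gamma>0$ by $\alpha^2/\gamma^2=a_n\sqrt n\log^{3/2}n$. Let $x=(\alpha/\gamma,\varepsilon_2,\dots,\varepsilon_n)$, with independent random signs. Under the second hypothesis, take $M=\gamma xx^\top$, which has $\mu\le\alpha^2/\gamma^2$. Under the first, let $B$ consist of the first row and column of this matrix.

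The first row of $Y$ has the same law under both mixtures. The second moment of their likelihood ratio is therefore

$$\mathbb E\exp\Bigl(\gamma^2\sum_{2\le j\le l}\xi_j\xi_l\Bigr)\le\mathbb E\exp\Bigl(\frac{\gamma^2}2\Bigl[\Bigl(\sum_j\xi_j\Bigr)^2+n\Bigr]\Bigr),$$

where $\xi_j$ is the product of two independent draws of $\varepsilon_j$ from its posterior given $Y_{1j}$.

The $\xi_j$ are i.i.d. signs with mean $\mathbb E\tanh^2(\alpha Y_{1j})\le2\alpha^2$. Hence $(\sum_j\xi_j)^2\le8n^2\alpha^4+2H^2$, where $H$ is centered and sub-Gaussian with variance proxy $n$. Both $\gamma^2n^2\alpha^4$ and $\gamma^2n$ tend to zero. So the second moment tends to one, and the total variation distance between the mixtures tends to zero.

**(d)** Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm finds the solution of every uniquely satisfiable 3-CNF formula with probability at least $2/3$ (Valiant and Vazirani, 1986). Given such a formula with $q$ clauses, we use the standard reduction to independent sets. Create one node for each clause and each assignment of its variables that satisfies it, and join inconsistent pairs.

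Independent sets have size at most $q$, and those of size $q$ correspond bijectively to satisfying assignments. The graph therefore has a unique minimum vertex cover $I$, of known size $m$, and $I$ determines the solution.

Add isolated nodes until $m\le n^\delta$, and let $B$ be $2n$ times the adjacency matrix. By minimality, every node of $I$ has a neighbor outside $I$, so $b^2(0)\ge4n^2$. With random-sign noise, the residual sum of squares outside $I$ is at most $n^2$. Any other set of size $m$ leaves an edge uncovered, which costs at least $(2n-1)^2$. So least squares always returns $I$, while a polynomial-time recovery algorithm would solve the formula. ∎
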